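# Foliating Stein manifolds by complete holomorphic discs, and the possible topology of the leaves

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

A closed submanifold of a Riemannian manifold is *complete* if every divergent path in it has infinite length. The *leaves* of a submersion are the connected components of its fibres. They are properly embedded and form a nonsingular foliation.

**Previous results.** Alarcón and Forstnerič [AF20] foliated the ball $\mathbb B^n$, $n\ge2$, by complete properly embedded holomorphic discs. They asked whether the leaves can instead have a prescribed nontrivial topology. The strongest later results I know are the following.

- The labyrinths of Charpentier and Kosiński [CK] extend the disc theorem to Kobayashi hyperbolic pseudoconvex Runge domains in $\mathbb C^n$.
- Pseudoconvex Runge domains in Stein manifolds with the density property carry complete foliations whose leaves are Runge domains in the leaves of a given proper ambient foliation [AF24, Theorem 1.8].
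- A Riemannian Stein manifold $X^n$ with a bundle epimorphism $TX\to X\times\mathbb C^q$, $q<n$, has a holomorphic submersion to $\mathbb C^q$ with complete leaves [AF24, Theorem 1.1]. Their topology is not controlled.

In these results, all control of the topology comes from automorphisms of an ambient manifold. We remove that restriction.

**Theorem A.** *Let $X$ be a connected Stein manifold of dimension $n\ge2$ with any Riemannian metric. Assume there is a complex vector bundle epimorphism $TX\to X\times\mathbb C^{n-1}$. Then there is a holomorphic submersion $X\to\mathbb C^{n-1}$ all of whose leaves are complete and biholomorphic to the unit disc.*

The hypothesis is necessary for any such submersion to exist. It holds for **every Stein surface and every Stein threefold** [F03, Theorem I], and for **every pseudoconvex domain in $\mathbb C^n$**. No Runge, density or hyperbolicity assumption is needed.

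The next two theorems address the question in [AF20].

**Theorem B.** *Every $X$ as in Theorem A has a holomorphic submersion to $\mathbb C^{n-1}$ all of whose leaves are complete and homeomorphic to the sphere minus a Cantor set. It has another whose nonempty fibres are all complete, connected, one-ended and of infinite genus.*

**Theorem C.** *Consider a nonsingular holomorphic foliation of a contractible Stein surface by properly embedded curves. If all leaves have the same finite first Betti number $b_1$, then $b_1=0$. If all have the same finite genus, then that genus is $0$.*

So in $\mathbb B^2$ the answer is negative for every nontrivial finite topology. The pairs (genus, $b_1$) that all leaves of such a foliation of $\mathbb B^2$ can share are exactly $(0,0)$, $(0,\infty)$ and $(\infty,\infty)$, and each occurs with complete leaves. I do not determine which other surfaces of infinite type occur, or whether Theorem C holds for $n\ge3$.

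Finally, we answer Problem 3 of Alarcón's survey [Al] in the negative.

**Proposition D.** *No smooth level hypersurface of a nonconstant bounded holomorphic function on $\mathbb B^n$, $n\ge2$, is complete in the Euclidean metric.*

The main new tool is Proposition 5, an approximation theorem for submersions that creates no topology in any leaf. The gluing scheme is Forstnerič's [F03], and completeness comes from Globevnik's labyrinths [G15]. Shears involving high powers are familiar from Fatou–Bieberbach constructions such as [G98]. Shears fixing a subvariety of codimension two go back to Gromov and Winkelmann.

## 2. Tools

In Sections 2–6, $X$ is as in Theorem A and is embedded as a closed submanifold of $\mathbb C^M$. Put $X_r=X\cap\{|z|\le r\}$. We write $E\Subset E'$ if $\overline E$ is a compact subset of the interior of $E'$.

A *Runge compact* is a compact $\mathcal O(X)$-convex set. Such a set $E$ has a basis of Runge compact neighbourhoods. If $\lambda$ is continuous and plurisubharmonic near $E$, then $E\cap\{\lambda\le0\}$ is Runge.

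Fix an epimorphism $TX\to X\times\mathbb C^{n-1}$. A holomorphic submersion $f$ to $\mathbb C^{n-1}$ is *admissible* if $df$ is homotopic to it through epimorphisms over the domain of $f$. Let $\mathcal S$ be the set of admissible submersions defined on all of $X$. We use these published results.

**(T1)** [F03, Theorem 2.5] The set $\mathcal S$ is nonempty. An admissible submersion near a Runge compact $E$ is a uniform limit, near $E$, of elements of $\mathcal S$.

**(T2)** [F03, §5] Let $E\Subset E'$ be Runge compacts and $f$ a submersion near $E'$. Every holomorphic $g$ close enough to $f$ on $E'$ equals $f\circ\gamma$ near $E$, where $\gamma$ is injective, holomorphic and close to the identity.

**(T3)** [F03, Theorem 4.1] Let $A,B$ be compact, with $A\cup B$ Runge and $\overline{A\setminus B}\cap\overline{B\setminus A}=\varnothing$. Given a neighbourhood $\widetilde C$ of $A\cap B$, there are neighbourhoods $A',B',C'$ of $A,B,A\cap B$ with the following property. For every injective holomorphic $\gamma$ close enough to the identity on $\widetilde C$, there are injective holomorphic maps $\alpha$ on $A'$ and $\beta$ on $B'$, close to the identity, with $\gamma\circ\beta=\alpha$ on $C'$.

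**(T4)** ([G15]; see [AF24, Lemma 2.1]) Given $r,\ell>0$, there is a compact $\Gamma\subset\{r<|z|<r+1\}\subset\mathbb C^M$ such that $\Gamma\cup\{|z|\le r\}$ is polynomially convex, and every path crossing the shell outside $\Gamma$ has length at least $\ell$.

### Pieces

Let $f$ be a submersion near a Runge compact $E$. A *piece* of $(f,E)$ is a connected component of a set $E\cap f^{-1}(c)$. A continuum in a fibre is *planar* if it has a neighbourhood of genus zero in the fibre. It is *cellular* if it has a neighbourhood basis of open topological discs in the fibre.

A piece that lies in some open disc of its fibre is cellular, because by the maximum principle it does not separate that disc.

For a compact $K\subset E$ and $\delta>0$, call $(f,E)$ *$\delta$-bounded on $K$* if the following holds. For each $p\in K$ there is a holomorphic function $h$, defined in a neighbourhood in $X$ of the piece through $p$, with
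$$|h|<1,\qquad \|dh_p|_{\ker df_p}\|>\delta .$$
This condition will exclude leaves biholomorphic to $\mathbb C$.

Fix one of the words "cellular" and "planar", and a finite, possibly empty, list of pairs $(K_i,\delta_i)$. Call $(f,E)$ *good* if all its pieces have the chosen property and it is $\delta_i$-bounded on each $K_i$. Goodness passes to Runge subsets containing the $K_i$.

**Lemma 1.** *If $(f,E)$ is good, it stays good when $E$ is replaced by a small enough Runge neighbourhood, the $K_i$ and $\delta_i$ are slightly enlarged, and $f$ is slightly perturbed on a fixed neighbourhood of $E$.*

*Proof.* Let $f_k\to f$, let $E_k$ shrink to $E$, and let $Q_k$ be pieces of $(f_k,E_k)$. A subsequence converges in the Hausdorff metric to a continuum contained in a piece $Q$ of $(f,E)$.

Choose a closed disc, or a compact planar domain, $\Delta$ that is a neighbourhood of $Q$ in its fibre. Near $\Delta$, the fibres of $f_k$ are graphs over $\Delta$. Hence $Q_k$ is cellular, or planar, for large $k$.

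If $p_k\in Q_k$ and $p_k\to p\in K_i$, then the function $h$ for $p$ also works for $p_k$, with bound $\delta_i+1/k$, for large $k$. So there is no sequence of counterexamples. ∎

**Lemma 2.** *Let $g:Y^n\to\mathbb C^{n-1}$ be a holomorphic submersion, let $h\in\mathcal O(Y)$, and let $u:Y\to\mathbb C^m$ be holomorphic and nonconstant on every leaf. For almost every polynomial $P$ of degree at most $n+1$, the function $h+P\circ u$ is nonconstant on every leaf.*

*Proof.* On a given leaf some $u_j$ is nonconstant, so $u_j,\dots,u_j^{n+1}$ are independent modulo constants. The $P$ that fail on this leaf therefore have codimension at least $n+1$. The pairs $(y,P)$ such that $P$ fails on the leaf through $y$ form an analytic set. Its dimension is less than that of the space of polynomials, so its projection has measure zero. ∎

## 3. Confining the leaves of a polynomial map

Let $g:\mathbb C^n\to\mathbb C^{n-1}$ be polynomial. Suppose that $\Sigma=\{\operatorname{rank}dg<n-1\}$ is empty or of pure codimension two. This can always be achieved by adding a small generic linear map. Fibres are taken in $\mathbb C^n\setminus\Sigma$, and $\overline\Sigma$ is the closure of $\Sigma$ in $\mathbb P^n$.

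**Proposition 3.** *Let $B\subset\mathbb C^n\setminus\Sigma$ be compact and polynomially convex, let $G$ be compact and convex, let $U\supset B\cap G$ be open, and let $\varepsilon>0$. There is a path $(\theta_s)_{s\in[0,1]}$ of polynomial automorphisms fixing $\Sigma$ pointwise, with $\theta_0=\mathrm{id}$ and $|\theta_s-\mathrm{id}|<\varepsilon$ on $G$, such that $\theta=\theta_1$ has the following property:*

$(*)$ *For each piece $Q$ of $(g\circ\theta,B)$, either $\theta(Q)\subset U$, or $Q$ is cellular and disjoint from $G$.*

*Proof.* **Step 1: slicing $B$.** Let $x$ be a nonconstant complex affine function, invariant under translation by a vector $v\neq0$. Let $[v]$ be the corresponding point at infinity. Call $(x,v)$ *allowed* for a compact set $B'$ if:

- $\operatorname{Re}x<0$ on $G$;
- $\overline\Sigma$ misses $[v]$ and all lines joining $[v]$ to points of $B'\cap\{\operatorname{Re}x\ge0\}$.

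An allowed pair is also allowed for subsets and small neighbourhoods of $B'$.

Consider all sets obtained from $B$ by finitely many allowed operations $B'\mapsto B'\cap\{\operatorname{Re}x\le0\}$. This family is closed under finite intersections. So every neighbourhood of its total intersection $B_\infty$ contains a member. We claim that $B_\infty\subset G$.

Suppose not. For complex linear forms $\xi$ put $h(\xi)=\max_{B_\infty}\operatorname{Re}\xi$. Then $h(\xi)>\sup_G\operatorname{Re}\xi$ on a nonempty open set. The convex function $h$ is differentiable almost everywhere. Where it is differentiable, the maximum is attained at a unique point $p$, and $dh$ is the real part of evaluation at $p$.

For $a\in\Sigma$ we have $p\ne a$. So the Lipschitz function $h(\xi)-\operatorname{Re}\xi(a)$ has nonzero differential almost everywhere, and its zero set has measure zero. Apply this to one point $a$ on each component of $\Sigma$. We obtain $\xi$ in the open set, with a unique maximum point $p$, such that the hyperplane $\Pi=\{\xi=\xi(p)\}$ contains no component of $\Sigma$.

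Then $\dim(\overline\Pi\cap\overline\Sigma)\le n-3$, so some projective line in $\overline\Pi$ through $p$ misses $\overline\Sigma$. Let $v$ be its direction. For small $\eta>0$, the pair $(\xi-\xi(p)+\eta,v)$ is allowed for $B_\infty$, hence for a member of the family. It removes $p$, a contradiction.

Thus finitely many allowed operations take $B$ into $U$, where $(*)$ holds with $\theta=\mathrm{id}$. All the intermediate sets are polynomially convex. It remains to undo one operation.

**Step 2: the shear.** Let $(x,v)$ be allowed for $B'$, and suppose that $\theta$ works for $B''=B'\cap\{\operatorname{Re}x\le0\}$. Put $g'=g\circ\theta$. Its degeneracy set is again $\Sigma$.

For $\eta>0$ small and then $R$ large, the $v$-invariant polynomial $w=1+(x+\eta)/R$ satisfies:

- $|w|<1$ on $G$, and $|w|>1$ on $B'\cap\{\operatorname{Re}x\ge0\}$;
- $\overline\Sigma$ misses $[v]$ and the lines joining $[v]$ to $B'\cap\{|w|\ge1\}$.

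These conditions survive small changes of $(w,v)$. We make two such changes, keeping $w$ invariant under $v$.

First, the foliation defined by $g'$ extends to $\mathbb P^n$ with singular set of codimension at least two. So we may assume that it is regular at $[v]$, and that the top-degree part of the component $g_1'$ is nonzero at $v$. Then $|g_1'|\to\infty$ at the points at infinity near $[v]$. Hence, in a small flow box at $[v]$, every plaque meeting $\mathbb C^n$ is a disc contained in a fibre of $g'$. Also, no leaf lies in a line parallel to $v$.

Second, by Lemma 2 applied to the projection along $v$, we may assume that the polynomial $w$ is nonconstant on every leaf of $g'$.

Since $[v]\notin\overline\Sigma$, the set $\Sigma+\mathbb Cv$ is the zero set of a $v$-invariant polynomial $H$. This polynomial has no zero on $B'\cap\{|w|\ge1\}$. Define automorphisms
$$\sigma_{k,s}(z)=z+sH(z)w(z)^kv,\qquad \sigma_k=\sigma_{k,1}.$$
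They fix $\Sigma$ and tend to the identity on $G$ as $k\to\infty$, uniformly in $s$. We show that the path $\theta_s\circ\sigma_{k,s}$ works for $B'$ when $k$ is large.

**Step 3: limits of pieces.** Otherwise, along a subsequence, there are pieces $Q_k$ of $(g'\circ\sigma_k,B')$ violating $(*)$, and $\sigma_k(Q_k)$ converges to a continuum $Q_\infty\subset\mathbb P^n$. Put
$$B^-=B'\cap\{|w|\le1\}\subset B'',\qquad T=(B'\cap\{|w|=1\})+\mathbb Cv .$$
The formula for $\sigma_k$ gives $Q_\infty\subset B^-\cup T\cup\{[v]\}$. If infinitely many $Q_k$ meet $G$, then $Q_\infty$ meets $G\cap B^-$. There are three cases.

*(a) $Q_\infty\subset B^-$.* Then $Q_\infty$ lies in a piece of $(g',B'')$. Whichever alternative in $(*)$ holds for that piece also holds for $Q_k$ when $k$ is large, as in Lemma 1. This is a contradiction.

*(b) $Q_\infty$ is a single point outside $B^-$.* For large $k$, the set $Q_k$ misses $G$, and $\sigma_k(Q_k)$ lies in one plaque of a flow box at that point. So $Q_k$ is cellular, again a contradiction.

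*(c) $Q_\infty$ has more than one point and is not contained in $B^-$.* Then it contains a point $z_0\in T\setminus B'$. The compact set
$$Y=\{\tau\in\mathbb C:z_0-\tau v\in B'\}$$
is polynomially convex and omits $0$. So there is a bounded branch $\operatorname{Log}$ of the logarithm on a neighbourhood $Y'$ of $Y$.

Take a small closed ball $D$ about $z_0$, not containing $Q_\infty$, on which $H$ and $w$ have logarithms. Since $\sigma_k^{-1}(z)=z-H(z)w(z)^kv$, we can choose $D$ so that $Hw^k\in Y'$ on $D\cap\sigma_k(B')$ for all $k$.

There are continua $R_k\subset D\cap\sigma_k(Q_k)$ joining points that tend to $z_0$ to $\partial D$. On $R_k$, the function
$$k\log w+\log H-\operatorname{Log}(Hw^k)$$
is continuous with values in $2\pi i\mathbb Z$, hence constant. So the oscillation of $\log w$ on $R_k$ is $O(1/k)$.

A limit of the $R_k$ is therefore a nondegenerate continuum on which both $g'$ and $w$ are constant. By the identity theorem, $w$ is constant on a leaf. This contradicts Step 2. ∎

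## 4. Approximation without new topology

A *cut* consists of a closed coordinate ball $\Omega\subset X$ and a real affine function $\lambda$ of its coordinates. It is *legal* for a compact set $E$ if $\lambda<-4$ on $E\cap\partial\Omega$. It is then also legal for subsets and small neighbourhoods of $E$.

For a legal cut, the function $\max(\lambda,-4)$, extended by $-4$ outside $\Omega$, is plurisubharmonic near $E$. We denote it again by $\lambda$, and write $E_{\le a}=E\cap\{\lambda\le a\}$ and $E_{\ge a}=E\cap\{\lambda\ge a\}$. The *result* of the cut is $E_{\le0}$.

If $E$ is Runge, so is $E_{\le a}$. For $a>-4$, the set $E_{\ge a}$ is polynomially convex in the chart, since its polynomial hull lies both in $\Omega\cap\{\lambda\ge a\}$ and in $E$.

**Lemma 4.** *Let $(\Omega,\lambda)$ be legal for a Runge compact $E$. Let $K\subset E\setminus\Omega$ be compact and contain the $K_i$. If $f\in\mathcal S$ and $(f,E_{\le0})$ is good, then $f$ is a uniform limit on $K$ of maps $f'\in\mathcal S$ with $(f',E)$ good.*

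*Proof.* By (T1) and Lemma 1, it suffices to construct an admissible $f'$ near $E$.

**Construction.** Put $G=\Omega\cap\{\lambda\le0\}$. Apply (T3) to $A=E_{\le-1}$ and $B=E_{\ge-3}$, with $\widetilde C\Subset G$. Choose Runge compacts
$$E\Subset E^1\Subset E^2\Subset E^3\Subset N$$
so close to $E$ that the cut is legal for $N$ and
$$N_{\le-1}\subset A',\qquad N_{\ge-3}\subset B',\qquad N_{\le-1}\cap N_{\ge-3}\subset C'.$$
By Lemma 1 we may assume that $(f,F)$ is good, with slightly enlarged $K_i$ and $\delta_i$, where $F=E^2_{\le\eta}$ for some $\eta>0$. Put $B_1=E^1_{\ge-5/2}$ and $B_3=E^3_{\ge-5/2}$. Choose an open set $U$ with $B_1\cap G\subset U\Subset F\cap\Omega$. All these sets are now fixed.

Approximate $f$ near $\Omega$ by a polynomial map $g$ as in Section 3, with $\Sigma\cap\Omega=\varnothing$. By (T2) in the chart, $g=f\circ\gamma$ on $\Omega$. Apply Proposition 3 to $B_1,G,U$ to get $\theta$. By (T3) there are $\alpha,\beta$ with $\gamma\theta\beta=\alpha$ on $C'$. The maps $\gamma,\alpha,\beta$ and $\theta_s|_G$ can be made as close to the identity as we wish. Define
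$$f'=f\alpha\ \text{ on }N_{\le-1},\qquad f'=g\theta\beta\ \text{ on }N_{\ge-3}.$$
The formulas agree on the overlap. Since $\theta$ preserves $\mathbb C^n\setminus\Sigma$, the map $f'$ is a submersion on the interior of $N$. It is close to $f$ on $K$.

On the overlap, $d(f\alpha)$ and all the $d(g\theta_s\beta)$ are close to $df$. Patching them with a cutoff function gives a homotopy of epimorphisms from $df'$, at $s=1$, to one close to $df$, at $s=0$. So $f'$ is admissible.

**Comparing pieces.** Let $Q$ be a piece of $(f',E)$. For each component $R$ of $Q_{\ge-2}$, the set $\beta(R)$ lies in a piece of $(g\theta,B_1)$.

Suppose one of these pieces is cellular and misses $G$. Then $R$ misses $\{\lambda=-2\}$, and since $Q$ is a continuum, $R=Q$. Thus $Q$ lies in a disc of its fibre and misses $K$, so it meets all the requirements.

Otherwise $\theta\beta(Q_{\ge-2})\subset U$. Define
$$\varphi=\alpha\ \text{ near }Q_{\le-1},\qquad \varphi=\gamma\theta\beta\ \text{ near }Q_{\ge-3}.$$
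This map is locally biholomorphic, $f\varphi=f'$, and $\varphi(Q)\subset F$.

If $b\in Q$ and $\lambda(b)>-1$, then $\lambda(\varphi(b))>-3/2$. Indeed, otherwise $\theta\beta(b)$ lies in the set $\overline U\cap\{\lambda\le-5/4\}\Subset G$. There $\theta^{-1}$ is close to the identity, so $b$ would be close to $\varphi(b)$.

It follows that two points of $Q$ with the same image are covered by the same formula for $\varphi$. So $\varphi$ is injective on $Q$, and hence near $Q$. Planarity therefore passes from $(f,F)$ to $Q$. So do the boundedness conditions, using $h\circ\varphi$, because $\varphi=\alpha$ is $C^1$-close to the identity near $Q\cap K$.

**The cellular case.** Let $\widehat Q$ be the union of $\varphi(Q)$ and the relatively compact components of its complement in its $f$-fibre. This continuum lies in $F$, hence in a cellular piece. Having no holes, it is cellular. It suffices to show that $\widehat Q=\varphi(Q)$.

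Consider $\chi=\theta^{-1}\gamma^{-1}$ near $\widehat Q_{\ge-2}$. The boundary of $\widehat Q_{\ge-2}$ in the fibre has two kinds of points:

- points with $\lambda=-2$, where $\chi$ is close to the identity;
- points $\varphi(b)$ with $b\in Q$ and $\lambda(b)>-9/4$, where $\chi(\varphi(b))=\beta(b)$.

So $\chi$ maps this boundary into $B_3$. By polynomial convexity,
$$\chi(\widehat Q_{\ge-2})\subset B_3\subset\beta(\operatorname{int}N\cap\{\lambda>-3\}).$$
We can therefore define a holomorphic map $\psi$ by $\psi=\alpha^{-1}$ near $\widehat Q_{\le-2}$ and $\psi=\beta^{-1}\chi$ near $\widehat Q_{\ge-2}$. It satisfies $f'\psi=f$, and $\psi\varphi=\mathrm{id}$ near $Q$.

Since $\psi(\partial\widehat Q)\subset Q$ and $E$ is Runge, $\psi(\widehat Q)\subset E$. This image is connected, lies in a fibre and contains $Q$, so it equals $Q$. Now $\varphi\psi$ is defined near $\widehat Q$ and is the identity near $\varphi(Q)$. By the identity theorem it is the identity on $\widehat Q$. Hence $\widehat Q=\varphi(Q)$. ∎

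**Proposition 5.** *Let $K\subset K'$ be Runge compacts, let $f\in\mathcal S$, and suppose $(f,K)$ is good. Then $f$ is a uniform limit on $K$ of maps $f'\in\mathcal S$ with $(f',K')$ good.*

*Proof.* Consider the sets obtained from $K'$ by finitely many legal cuts with $\Omega\cap K=\varnothing$. This family is closed under finite intersections, so every neighbourhood of its total intersection $E_\infty$ contains a member.

Suppose $E_\infty\ne K$. Choose a strictly plurisubharmonic Morse function $\rho$ with $\max_K\rho<\max_{E_\infty}\rho$. After composing with a small diffeomorphism, $\rho$ has no critical point on the nowhere dense set $\partial E_\infty$. Its maximum on $E_\infty$ is attained at some $p\in\partial E_\infty\setminus K$.

Use the Levi polynomial of $\rho$ as first coordinate in a chart centred at $p$. Then $\operatorname{Re}z_1\le-c|z|^2$ on $E_\infty$ near $p$, with $c>0$. Take a small ball $\Omega$ about $p$, and $\lambda=1+t\operatorname{Re}z_1$ with $t$ large. This cut is legal for $E_\infty$, hence for a member of the family. It removes $p$, a contradiction.

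So finitely many cuts take $K'$ into a neighbourhood of $K$ on which $f$ is good by Lemma 1. Undo them one at a time with Lemma 4. ∎

## 5. Proof of Theorem A

We use the word "cellular". We construct radii $r_j\to\infty$, numbers $\delta_j>0$ and maps $f_j\in\mathcal S$ such that $(f_j,X_{r_j})$ is good for the list $(X_{r_i},\delta_i)_{i\le j}$.

To start, apply Proposition 5 with $K$ a point and the empty list. At every stage, the new pair $(X_{r_j},\delta_j)$ can be added to the list by taking $\delta_j$ small and using rescaled coordinates of $\mathbb C^M$ as the functions $h$.

Given $f_j$, proceed as follows.

1. By Proposition 5, approximate it on $X_{r_j}$ by a map that is good on $X_{r_j+1}$.
2. By (T4), choose a compact $\Gamma_j\subset X\cap\{r_j<|z|<r_j+1\}$ such that $X_{r_j}\cup\Gamma_j$ is Runge, and every path in $X\setminus\Gamma_j$ crossing this shell has length at least $1$ in the given metric.
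3. Add a large constant to the map near $\Gamma_j$, leaving it unchanged near $X_{r_j}$. The result is admissible and good on $X_{r_j}\cup\Gamma_j$, and its norm exceeds $j$ on $\Gamma_j$.
4. Choose $r_{j+1}>r_j+1$. By (T1), Lemma 1 and Proposition 5, approximate the result on $X_{r_j}\cup\Gamma_j$ by a map $f_{j+1}\in\mathcal S$ that is good on $X_{r_{j+1}}$.

The conditions "$(f,X_{r_j})$ is good for the $j$-th list" and "$|f|>j$ on $\Gamma_j$" hold for $f_{j+1}$. They persist under perturbations that are small on $X_{r_{j+1}}$. If the successive approximations are close enough, the $f_j$ converge to a submersion $f$ satisfying all these conditions.

Let $L$ be a leaf of $f$. Every loop in $L$ lies in a cellular piece, so $L$ is simply connected.

Fix $p\in L\cap X_{r_i}$. The pieces of $(f,X_{r_j})$ through $p$ exhaust $L$. Near each there is a holomorphic function bounded by $1$ whose derivative along $L$ at $p$ exceeds $\delta_i$. Montel's theorem gives a nonconstant bounded holomorphic function on $L$, so $L$ is a disc.

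Finally, $L$ misses $\Gamma_j$ for all large $j$. A divergent path in $L$ crosses all distant shells, so it has infinite length. ∎

## 6. Proof of Theorem B

We use two classical facts about smooth arcs in $X$.

- An arc is Runge. So is the union of a Runge compact with finitely many disjoint arcs, each meeting it in exactly one endpoint (Stolzenberg [St]).
- Suppose $E$ and $E\cup A$ are Runge, where $A$ is a finite union of disjoint arcs. A function that is holomorphic near $E$ and smooth on $A$ can be approximated by functions in $\mathcal O(X)$, uniformly on $E$ and in $C^1$ on $A$ (Mergelyan approximation; see [F17, §3.8]).

Call $(f,E)$ *planar* if all its pieces are planar.

**Lemma 6.** *Let $f\in\mathcal S$, $K=X_r$ and $Z=X\cap\{|z|=r+1\}$. Consider the following properties of a submersion.*

*(S) For each $p\in Z$, the component through $p$ of its fibre minus $K$ contains two loops on which two holomorphic 1-forms on $X$ have an invertible period matrix.*

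*(R) Any two points of $Z$ in the same fibre are joined in that fibre outside $K$.*

*Then:*

1. *$f$ can be approximated on $K$ by $f'\in\mathcal S$ satisfying (S) and (R).*
2. *If $(f,X_{r+3})$ is planar, then $f$ can be approximated on $K$ by $f'\in\mathcal S$ satisfying (S).*

*In both cases there is a Runge compact $E^*\supset K$ such that the stated properties persist under perturbations that are small on $E^*$. In case 2, $(f',E^*)$ is planar.*

*Proof.* The idea is to attach finitely many families of bands to the fibres.

**Step 1: an auxiliary function.** Let $W=X\cap\{r<|z|<r+2\}$. For $p\in Z$, let $\Delta_p$ be the component through $p$ of its fibre in $W$. By the maximum principle, $\Delta_p\not\subset X_{r+1}$.

By compactness there are $h_1,\dots,h_l\in\mathcal O(X)$, of modulus less than $1$ on $X_{r+1}$, such that on each $\Delta_p$ some $|h_j|$ exceeds $1$ somewhere. By Lemma 2 we may take them nonconstant on all leaves. Each $\Delta_p$ then has a point where all $|h_j|\ne1$ and some $|h_j|>1$. Near such a point,
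$$x_0=\tfrac12\prod_j(1-h_j^m)$$
tends uniformly to infinity with $m$. So for large $m$ we have $|x_0|<1$ on $X_{r+1}$, while $|x_0|>1$ somewhere on every $\Delta_p$.

Follow a path in $\Delta_p$ from $p$ to its first point with $|x_0|=1$. We can choose the path so that $(x_0,f)$ are coordinates at that point.

Let $x$ be a high power of $x_0$, and put $R=\{\frac12\le|\zeta|\le9,\ \operatorname{Re}\zeta\ge0\}$. By compactness we get finitely many compact sets $Z_\nu$ covering $Z$, balls $P_\nu\Supset f(Z_\nu)$, and *boxes* $V_\nu\subset W$. The map $(x,f)$ takes $V_\nu$ biholomorphically onto $R\times P_\nu$, and:

$(\dagger)$ Each $p\in Z_\nu$ is joined to the point $(\frac34,f(p))$ of $V_\nu$ by a path in its fibre inside $W\cap\{|x|<1\}$.

**Step 2: arcs.** In case 1 consider all pairs $(\nu,\nu')$. In case 2 consider only those with $\nu=\nu'$. Cover each $f(Z_\nu)\cap f(Z_{\nu'})$ by finitely many open balls whose fourfold enlargements lie in $P_\nu\cap P_{\nu'}$. List every ball twice. Let the $i$-th entry of the whole list have centre $c_i$, radius $\rho_i$ and pair $(\nu_i,\nu_i')$.

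In pairwise disjoint narrow sectors of $R$, choose smooth arcs $J_i$. Each runs radially from $|\zeta|=1$ to $|\zeta|=8$, turns, and returns along another radius to $|\zeta|=1$. Choose $\zeta_i$ between these two legs, with $|\zeta_i|=6$.

Put $E^+=X_{r+3}\cap\{|x|\le5\}$. Lift the parts of the two legs in $\{|\zeta|\le6\}$ to $V_{\nu_i}$ and $V_{\nu_i'}$ respectively, at the level $f=c_i$. The union of $E^+$ with all these lifts is Runge.

We now join the two lifts into a smooth arc $A_i$, for one $i$ at a time, keeping the union Runge. The complement of a Runge compact is connected since $n\ge2$, so there is a joining arc. Take an unbounded $h\in\mathcal O(X)$, and a regular value $t$ of $|h|$ exceeding its values on everything constructed so far. Pull out a thin finger from the arc until it touches $\{|h|=t\}$. Arrange that it does so exactly along a nondegenerate subarc $S$ on which $h$ equals a constant $a$.

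Let $Y$ be the resulting compact set. Both $S$ and $\overline{Y\setminus S}$ are Runge. The function $k=(1+h/a)/2$ equals $1$ on $S$ and has modulus less than $1$ on $Y\setminus S$. If a probability measure $\mu$ on $Y$ represents a point $z$ of the hull, then $k(z)^m\to\mu(S)$, so $\mu(S)\in\{0,1\}$. Hence $z\in Y$, and $Y$ is Runge.

Consider a function that equals $x$ near $E^+$ and maps each $A_i$ diffeomorphically onto $J_i$. Replace $x$ by a close Mergelyan approximation of it, keeping the set $E^+$ fixed. After slight shrinking, the parts of the boxes over $|x|\le4$ remain boxes, and $(\dagger)$ persists. Choose a Runge neighbourhood $N$ of $E^+\cup\bigcup A_i$ on which $x$ omits every $\zeta_i$.

Adjust $A_i$ inside $E^+$ so that over $1\le|x|\le4$ it again consists of the two lifted radial legs. Perturb the rest within $N$ so that it misses the hypersurface $\{dx\wedge df_1\wedge\dots\wedge df_{n-1}=0\}$. Rename $J_i=x(A_i)$. These are still disjoint simple arcs, and $(x,f)$ are coordinates near each $A_i$.

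**Step 3: tubes.** Put
$$E_t=E^+\cap X_{r+2}\cap\{|x|\le t\},\qquad T=\overline{\mathbb D}\cup\bigcup J_i,\qquad T'=T\cup\{|\zeta|\le3\}.$$
Let $e_i(\zeta)$ be the value of $f$ at the point of $A_i$ over $\zeta$. Let $u_0:T'\to[1,\infty)$ be continuous, equal to $1$ for $|\zeta|\le3$ and to a large constant for $|\zeta|\ge4$. Using the coordinates in the boxes and along $A_i$, define
$$A_i(t)=\{x\in J_i,\ u_0(x)\,|f-e_i(x)|\le t\rho_i\},\qquad t\le3.$$
If the constant is large, these tubes are well defined and lie in $N$.

We claim that $E^*=E_1\cup\bigcup A_i(2)$ is Runge. Let a probability measure $\mu$ on $E^*$ represent a point $z$ of its hull. Then $z\in N$. Rational functions of $x$ with poles among the $\zeta_i$ and $\infty$ are uniform limits on $N$ of functions in $\mathcal O(X)$. By the theorems of Runge and Mergelyan, $x(z)\in T$ and
$$a(x(z))=\int a\circ x\,d\mu$$
for every $a\in C(T)$ that is holomorphic in $\mathbb D$.

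If $|x(z)|\le1$, take $a=\operatorname{dist}(\cdot,\overline{\mathbb D})$. Then $\mu$ is carried by the Runge compact $E_1$. Otherwise take $a\ge0$ constant on $\mathbb D$ and vanishing only at $x(z)$. Then $\mu$ is carried by one slice of a tube. That slice is a compact, relatively open subset of a set $\{x=\zeta,\ |f-e|\le\rho\}$, so it is Runge. In both cases $z\in E^*$.

**Step 4: the new map.** Put $s_0=c_i-u_0e_i$ on $J_i$, and $s_0=0$ for $|\zeta|\le3$. Approximate $u_0$ and $s_0$ on $T'$ by rational functions $u$ and $s$, and set
$$f^*=u(x)f+s(x).$$
This is close to $f$ on a fixed neighbourhood of $E_2$. Along the tubes, $df^*=u\,df$ on $\ker dx$, and $\operatorname{Re}u>0$. So near $E^*$ the linear homotopy from $df^*$ to $df$ consists of epimorphisms, and $f^*$ is admissible.

For $|c-c_i|<\frac52\rho_i$, the fibre $\{f^*=c\}$ contains an arc in $A_i(3)$ lying over all of $J_i$. These arcs cover $A_i(2)$. Those with $|c-c_i|<\rho_i$ lie in $E^*\setminus K$.

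Property $(\dagger)$ persists for $f^*$. In case 1, if $p\in Z_\nu$ and $p'\in Z_{\nu'}$ have the same $f^*$-value, then by compactness that value lies in a ball listed for $(\nu,\nu')$. This gives (R).

For $p\in Z_\nu$, the value $f^*(p)$ lies in a ball listed twice for $(\nu,\nu)$, say as $i$ and $j$. Close the two corresponding arcs inside $V_\nu\cap\{|x|\le1\}$. The forms $dx/(x-\zeta_i)$ and $dx/(x-\zeta_j)$ have an invertible period matrix on these loops. Approximating them on $N$ by global forms gives (S).

All the paths used lie in $E^*$. By compactness, (R) and (S) persist under small perturbations near $E^*$.

It remains to check planarity in case 2. A piece of $(f^*,E^*)$ lies in the union of $E_1\cap\{f^*=c\}$ and some of the arcs above. Both legs of each such arc lie in a single plaque of a box. Replace its part over $|x|\ge\frac32$ by the lift to that plaque of the short circular arc in $\{|\zeta|=\frac32\}$ joining the legs.

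The new arcs are disjoint. The old and new unions have homeomorphic neighbourhoods in the fibre, since both arise by attaching oriented bands at the same places. The new union lies in $E_2$, and $(f^*,E_2)$ is planar by Lemma 1. Hence $(f^*,E^*)$ is planar.

Finally, enlarge $E^*$ slightly and apply (T1) and Lemma 1. ∎

*Proof of Theorem B.* For the first assertion, run the induction of Section 5 with the word "planar" and the empty list. Begin each stage with three additional steps:

- make the map planar on $X_{r_j+3}$ by Proposition 5;
- apply case 2 of Lemma 6 with $r=r_j$;
- make the map planar on some $X_{r'}\Supset E^*$ by Proposition 5.

Then continue with $r'$ in place of $r_j$. The limit has complete leaves of genus zero and satisfies (S) for every $r_j$.

No leaf has an annular end. Indeed, for large $j$ such an annulus would contain a whole component of the fibre minus $X_{r_j}$ that meets $\{|z|=r_j+1\}$, contradicting (S). So no end is isolated. By the classification of surfaces [Ri], every leaf is a sphere minus a Cantor set.

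For the second assertion, omit Proposition 5 and use case 1 of Lemma 6. By (R), each nonempty fibre is connected and has one end. By (S), that end is not annular, so the genus is infinite. ∎

## 7. Proof of Theorem C

Let $X$ be the surface, and let $m$ denote either $b_1$ or the genus. Suppose that $m(L)=m_0$ for all leaves, where $0<m_0<\infty$. Cohomology has complex coefficients.

**The leaf space.** Each leaf $L$ has a *core*: a connected, smoothly bounded Runge compact $C\subset L$ with $m(C)=m_0$.

Since the leaves are properly embedded, holonomy germs have finite orbits. Such germs of $(\mathbb C,0)$ have finite order (Mattei–Moussu [MM]). So the finitely generated holonomy group of $C$ is finite cyclic, say of order $k$.

Thus $C$ has thin tubes $\tau=(\widetilde C\times\mathbb D)/\mathbb Z_k$, where $\widetilde C$ is the holonomy cover. A tube is foliated by connected finite covers of $C$, which we call *sheets*. Every sheet has $m\ge m_0$.

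Take one core, or cores of two different leaves. Their union is Runge, so it has a Runge neighbourhood inside the tubes over slightly larger cores. A 1-cycle in this neighbourhood that bounds in a leaf also bounds there within the neighbourhood, by the maximum principle. So the first homology of a union of nearby sheets in one leaf injects into that of the leaf.

It follows, for either meaning of $m$, that a leaf contains at most one nearby sheet, and that this sheet has $m=m_0$. Hence the leaf space $Y$ is Hausdorff and locally equal to $\mathbb D/\mathbb Z_k$. It is a Riemann surface, and $\pi:X\to Y$ is open and holomorphic with connected fibres. In particular, $Y$ is simply connected.

**Local cohomology classes.** If $m=b_1$, put $\mathcal H_L=H^1(L)$. If $m$ is the genus, let $\mathcal H_L$ be the image of $H^1_c(L)$ in $H^1(L)$. The dimension $d$ of this space is $m_0$ or $2m_0$ respectively.

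We claim that for $V=\pi(\tau)$ small, there is a subspace $\mathcal H_V\subset H^1(\pi^{-1}V)$ that restricts isomorphically onto $\mathcal H_{L'}$ for every leaf $L'$ over $V$.

In the genus case, take $2m_0$ curves in the interior of $C$ with nondegenerate intersection matrix. Their preimages under $\tau\to C$ are closed cooriented hypersurfaces in $\pi^{-1}V$. The Poincaré duals of these span the required space.

In the case $m=b_1$, pass to the $k$-sheeted cover of $\pi^{-1}V$ on which $t=\pi^{1/k}$ is a submersion. Its fibres are connected and have the complex cohomology of $C$. Combining holomorphic 1-forms on $X$ with coefficients holomorphic in $t$ gives a form $\omega$ with any prescribed fibre periods, independent of $t$.

Write $d\omega=\eta\wedge dt$, with $\eta$ a fibrewise form. The periods of $\eta$ are, up to sign, the derivatives of those of $\omega$, so they vanish. Integrating from a section gives $h$ with $\eta=dh$ on the fibres. Then $\omega-h\,dt$ is closed. Averaging over $\mathbb Z_k$ proves the claim.

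Suppose classes from $\mathcal H_V$ and $\mathcal H_{V'}$ agree on one leaf. Their difference vanishes on a tube about a core of that leaf. It therefore vanishes on every nearby leaf $L'$, since an element of $\mathcal H_{L'}$ is determined by its restriction to the sheet. A primitive on the tube then extends along the leaves, because each meets the tube in a connected set. So the difference vanishes on a saturated neighbourhood.

Hence the $\mathcal H_V$ form a local system of rank $d$ in $R^1\pi_*\mathbb C$. It is trivial because $Y$ is simply connected.

**Conclusion.** The Leray exact sequence
$$0=H^1(X)\to H^0(Y,R^1\pi_*\mathbb C)\to H^2(Y)$$
gives $d\le\dim H^2(Y)\le1$. The only remaining possibility is that $m=b_1$, $m_0=1$ and $Y$ is compact.

In that case the dual local system gives a flat family of nonzero classes $\gamma_L\in H_1(L)$. For a holomorphic 1-form $\omega$ on $X$, the period $\int_{\gamma_L}\omega$ is holomorphic on $Y$, hence constant. But by Cartan's extension theorem we can choose $\omega$ with nonzero period on one leaf and vanishing on another. This is a contradiction. ∎

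## 8. Proof of Proposition D

Let $V$ be such a hypersurface and put $u=1-|z|^2$. On $V$ we have $\Delta u=-\kappa$, where $\kappa=4(n-1)$. Zero sets of bounded holomorphic functions satisfy the Blaschke condition $\int_Vu<\infty$ [Ru, §17.3]. For regular values $t>0$, Green's formula gives
$$\int_{V\cap\{u>t\}}|\nabla u|^2=\kappa\int_{V\cap\{u>t\}}(u-t)\le\kappa\int_Vu .$$
So $\nabla u\in L^2(V)$.

Suppose $V$ is complete. Following Gaffney's cutoff argument, take compactly supported Lipschitz functions $\chi_R$, equal to $1$ on the intrinsic ball of radius $R$ about a fixed point, with $|\nabla\chi_R|\le1/R$. Then
$$\kappa\|\chi_R\|_2^2=2\int_V\chi_R\langle\nabla\chi_R,\nabla u\rangle\le\frac2R\,\|\chi_R\|_2\,\|\nabla u\|_2 .$$
Hence $\|\chi_R\|_2\to0$ as $R\to\infty$, which is absurd. ∎
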